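\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\mU}{\mathsf{U}}
\newcommand{\mD}{\mathsf{D}}
\newcommand{\mF}{\mathsf{F}}
\newcommand{\mN}{\mathsf{N}}
\newcommand{\TV}{d_{\rm TV}}

\title{Up-down ordered Chinese restaurant processes:\\ dust, diversity and the optimal rate of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
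Shi and Winkel proved that the three-parameter up-down ordered Chinese restaurant processes converge, in the Hausdorff metric and from limiting initial states without dust, to self-similar interval partition evolutions. We prove their conjecture that dust may be allowed. We then strengthen the convergence to the $\alpha$-diversity metric, which also controls the number of tables, and find its exact rate. On compact intervals of positive times, the error of the best coupling has order $n^{-\alpha/2}\sqrt{\log n}+n^{\alpha-1}$. We give a necessary and sufficient condition for the stronger convergence to extend to time zero. As an application, we identify the limit of the three-parameter chains with a fixed number of customers, which settles a second conjecture of Shi and Winkel.
\end{abstract}

\section{Introduction}

This paper determines from which initial states, and how accurately, up-down ordered Chinese restaurant processes are approximated by their diffusion limits.

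The processes take values in the set of integer compositions, read as numbers of customers at a row of tables. There are three parameters, $\alpha\in(0,1)$ and $\theta_1,\theta_2\ge0$. Each customer departs at rate $1$, and a table with $j$ customers attracts another at rate $j-\alpha$. New tables open at rate $\alpha$ between any two neighbours, at rate $\theta_1$ at the left end and at rate $\theta_2$ at the right end. Rogers and Winkel \cite{RW} studied the case $\theta_2=\alpha$ and conjectured a diffusion limit. Shi and Winkel \cite{SW} proved, for all parameters, that such chains $C^{(n)}$ satisfy
\begin{equation}\label{eq:SW}
\big(n^{-1}C^{(n)}(2nt),\,t\ge0\big)\longrightarrow(\beta(t),\,t\ge0)\qquad\text{in distribution},
\end{equation}
where $\beta$ is one of the self-similar interval partition evolutions (SSIP-evolutions) of \cite{FPRW2,FRSW,SW1}. Their theorem uses the Hausdorff distance between sets of partition points. It assumes that the limiting initial state has no \emph{dust}, that is, that its partition points form a Lebesgue-null set. They conjectured that this assumption can be dropped.

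The Hausdorff metric does not see the number of tables, which has order $n^\alpha$ and is carried by the smallest tables. The continuum analogue of this number is the \emph{diversity}. When a composition records the subtrees along a path in a tree, the number of tables measures the length of the path. This led Forman, Pal, Rizzolo and Winkel \cite{FPRW1} to a stronger metric $d_\alpha$, which controls diversities as well as the $\ell^1$-distance between block masses.

We prove \eqref{eq:SW} for every convergent sequence of initial states (Theorem~\ref{thm:dust}). Our main result, Theorem~\ref{thm:rate}, shows in the same generality that for $0<a<b$ the processes can be coupled so that the $d_\alpha$-distance is, uniformly on $[a,b]$, of order
\[
n^{-\alpha/2}\sqrt{\log n}\quad\text{if }\alpha\le2/3,\qquad\qquad n^{\alpha-1}\quad\text{if }\alpha>2/3,
\]
and that no coupling does better. We do not determine the optimal rate for the Hausdorff metric alone.

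\subsection{Further contributions}

One might expect $d_\alpha$-convergence of the initial states to give $d_\alpha$-convergence on $[0,b]$. This is false, and Theorem~\ref{thm:zero} gives the exact condition. We also obtain an explicit transition kernel \eqref{eq:P} for all parameters and initial states.

Rivera-Lopez and Rizzolo \cite{RR} found the limit of the two-parameter chains in which every arrival is followed by a departure. Forman, Rizzolo, Shi and Winkel \cite{FRSW} identified it as a de-Poissonised SSIP-evolution. Theorem~\ref{thm:fixed} proves the three-parameter statement conjectured in \cite{SW}.

\subsection{Related work and methods}

For $\theta_2=\alpha$, the continuum process started from dust was constructed in \cite{FRSW}, with an explicit kernel. Continuity of the diversity of the continuum processes goes back to \cite{FPRW2}. In the representation of \cite{RW}, the number of tables is a local time of a compound Poisson process with drift. For such local times, Lambert and Simatos \cite{LS} proved finite-dimensional convergence, and functional convergence under an assumption on the jump law. We know of no earlier $d_\alpha$-convergence or pathwise rate for the present chains.

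We do not use the marked L\'evy processes of \cite{RW,SW}. We start from a commutation relation between arrivals and departures, a tool developed by Fulman \cite{Ful}, Petrov \cite{Pet}, and F\'eray and Rivera-Lopez \cite{FR}; the last paper covers the two-parameter chains of fixed size. The relation gives a mixture formula of the type found in \cite{EG,GRSZ}. It also gives an intertwining, in the spirit of \cite{BO,FR}, between the chain and its limit. A construction of Diaconis and Fill \cite{DF} turns this into a coupling under which the chain is a Poisson sample from the limit at every time of a fine grid. Uniform estimates then follow from concentration at fixed times. When $\theta_1+\theta_2<\alpha$ the intertwining is only an inequality, and we adapt the coupling accordingly.

\subsection{Organisation of the paper}

Section~\ref{sec:model} contains the definitions and main results. Section~\ref{sec:H} proves convergence in the Hausdorff metric. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and lower bounds on the rate. Section~\ref{sec:zero} deals with time zero, and Section~\ref{sec:fixed} with chains of fixed size. Some elementary estimates are deferred to the appendices.

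\section{Chinese restaurant processes and their limits}\label{sec:model}

Fix $\alpha\in(0,1)$ and $\theta_1,\theta_2\ge0$. Put $\theta=\theta_1+\theta_2-\alpha$ and $\theta^\pm=\max(\pm\theta,0)$.

\subsection{The up-down chain}

Let $\cC$ be the set of compositions, including the empty one $\emptyset$. A composition $\sigma=(\sigma_1,\dots,\sigma_k)$ has $\|\sigma\|=\sum_i\sigma_i$ customers and $\#\sigma=k$ tables, of which $\#_1\sigma$ are singletons. If $k\ge1$, it has $k+1$ \emph{gaps}, with weights $w_0=\theta_1$, $w_1=\dots=w_{k-1}=\alpha$ and $w_k=\theta_2$. In a $\mathrm{PCRP}^{(\alpha)}(\theta_1,\theta_2)$, each customer departs at rate $1$, table $i$ gains a customer at rate $\sigma_i-\alpha$, and a singleton appears in gap $i$ at rate $w_i$. Empty tables are removed, and $\emptyset$ jumps to $(1)$ at rate $\theta^+$. We write $\cA$ for the generator and $Q_t$ for the semigroup.

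Let $\pi_N$ be the law of the composition of $N$ obtained from $(1)$ by arrivals alone, and let $\pi_0=\delta_\emptyset$.

\subsection{Interval partitions, dust and diversity}

A generalised interval partition $\beta$ is given by a compact set $G(\beta)\subset[0,\infty)$ containing $0$. Its mass is $\|\beta\|=\max G(\beta)$. Its blocks $U\in\beta$ are the components of $[0,\|\beta\|]\setminus G(\beta)$, with lengths $|U|$. These objects form a locally compact separable space $\cI^*$ under the Hausdorff distance $d_H$ between the sets $G(\beta)$. Those with Lebesgue-null $G(\beta)$ form the subspace $\cI_H$. A composition is identified with the partition whose block lengths are its parts. We write $c\beta$ for scaling and $\star$ for concatenation.

Let $\cI_\alpha$ be the set of $\beta\in\cI_H$ for which the diversity
\[
\sD_\beta(x)=\Gamma(1-\alpha)\lim_{h\downarrow0}h^\alpha\,\#\{U\in\beta:U\subset[0,x],\ |U|>h\}
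\]
exists and is finite for all $x\le\infty$. A \emph{marked partition} is some $\beta\in\cI_H$ with a mark $D_\beta(U)$ on each block and a total mark $D_\beta(\infty)$. We always mark $\beta\in\cI_\alpha$ by the values of $\sD_\beta$. For $\sigma\in\cC$, let $[\sigma]_\lambda$ be $\sigma/\lambda$ with mark $i\lambda^{-\alpha}$ on the $i$th block and total mark $\lambda^{-\alpha}\#\sigma$.

Following \cite{FPRW1}, $d_\alpha(\beta,\gamma)$ is the infimum, over finite order-preserving matchings $(U_j,V_j)$ of blocks, of the maximum of
\begin{gather*}
\sum_j\big||U_j|-|V_j|\big|+\|\beta\|-\sum_j|U_j|,\qquad\sum_j\big||U_j|-|V_j|\big|+\|\gamma\|-\sum_j|V_j|,\\
\max_j|D_\beta(U_j)-D_\gamma(V_j)|,\qquad|D_\beta(\infty)-D_\gamma(\infty)|.
\end{gather*}
The triangle inequality is proved in \cite{FPRW1}; the proof applies to arbitrary marks.

\subsection{The scaling limits}

Throughout, $C^{(n)}$ is a $\mathrm{PCRP}^{(\alpha)}(\theta_1,\theta_2)$ started from $\gamma^{(n)}$, and
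\[
\beta^{(n)}(t)=[C^{(n)}(2nt)]_n,\qquad\varrho(\lambda)=\lambda^{-\alpha/2}\sqrt{\log\lambda},\qquad r_n=\varrho(n)+n^{\alpha-1}.
\]
Marks are ignored when we use $d_H$. We quote two facts.
\begin{itemize}
\item[(F1)] If $\|\gamma^{(n)}\|/n\to z$, then $\|\beta^{(n)}\|$ converges in distribution to a squared Bessel process $Z$ of dimension $2\theta$ started from $z$, absorbed at $0$ if $\theta\le0$. If $z>0$, the hitting times of $0$ converge jointly. See \cite{RW} and \cite[Section 2.3]{SW}.
\item[(F2)] If $\sigma\sim\pi_N$, then $\sigma/N$ converges in distribution, as $N\to\infty$, to a random partition $\bar\gamma$ of $[0,1]$. See \cite[Section 2.2]{SW}.
\end{itemize}

\begin{theorem}\label{thm:dust}
There is a Feller process $\beta$ on $\cI^*$ with continuous paths and the following property. If $\gamma^{(n)}/n\to\beta(0)$ in distribution in $(\cI^*,d_H)$, then $\beta^{(n)}\to\beta$ in distribution in the Skorokhod space $\mathbb D([0,\infty),\cI^*)$. If $\beta(0)\ne\emptyset$, the hitting times of $\emptyset$ converge jointly. Almost surely, $\beta(t)\in\cI_\alpha$ for all $t>0$, and $\beta$ is $d_\alpha$-continuous on $(0,\infty)$.
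\end{theorem}

By \eqref{eq:SW}, $\beta$ is the SSIP-evolution when $\beta(0)\in\cI_H$. As $\cI_H$ is dense in $\cI^*$, it is the only Feller extension of that process. For $\theta_2=\alpha$ it is therefore the extension of \cite{FRSW}, as conjectured in \cite{SW}.

From now on initial states are deterministic. For a coupling of $C^{(n)}$ and $\beta$, and for $0<a<b$, put
\[
\Delta_n=\sup_{t\in[a,b]}d_\alpha\big(\beta^{(n)}(t),\beta(t)\big),\qquad
\Delta_n^\#=\sup_{t\in[a,b]}\big|n^{-\alpha}\#C^{(n)}(2nt)-\sD_{\beta(t)}(\infty)\big|.
\]

\begin{theorem}\label{thm:rate}
Suppose that $\gamma^{(n)}/n\to\gamma\in\cI^*$ under $d_H$, and let $\beta$ start from $\gamma$. Fix $0<a<b$.
\begin{itemize}
\item[(i)] There are couplings under which $\Delta_n/r_n$ and $\Delta_n^\#/\varrho(n)$ are tight.
\item[(ii)] Let $H$ be the event that $\sD_{\beta(t)}(\infty)>0$ for some $t\in[a,b]$. For every sequence of couplings,
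\[
\lim_{c\downarrow0}\limsup_{n\to\infty}\bP\big(H\cap\{\Delta_n\le cr_n\ \text{ or }\ \Delta_n^\#\le c\varrho(n)\}\big)=0.
\]
\end{itemize}
\end{theorem}

Nothing is assumed about the number of initial tables or the speed at which $\gamma^{(n)}/n$ converges. The kernel in Section~\ref{sec:H} and the proof of Lemma~\ref{lem:static} show that $H$ contains $\{\beta(a)\ne\emptyset\}$, up to a null set, whenever $\theta_1+\theta_2>0$. In particular, $\bP(H)=1$ if $\theta>0$.

For $0<\lambda\le n$, let $\gamma^{(n)}_\lambda$ be the partition $\gamma^{(n)}/n$ with mark
\[
\lambda^{-\alpha}\sum_{j\le i}\Big(1-(1-\lambda/n)^{\gamma^{(n)}_j}\Big)
\]
on the $i$th block, and with the full sum as total mark. Up to scaling, the marks are the expected numbers of tables that remain when each customer is kept with probability $\lambda/n$. Note that $\gamma^{(n)}_n=\beta^{(n)}(0)$.

\begin{theorem}\label{thm:zero}
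Suppose that $\gamma^{(n)}/n\to\gamma\in\cI_\alpha\setminus\{\emptyset\}$ under $d_H$, and let $\beta$ start from $\gamma$. Fix $b>0$. There are couplings with $\sup_{t\in[0,b]}d_\alpha(\beta^{(n)}(t),\beta(t))\to0$ in probability if and only if
\begin{equation}\label{eq:R}
d_\alpha\big(\gamma^{(n)}_{\lambda_n},\gamma\big)\to0\qquad\text{for every sequence }\lambda_n\to\infty\text{ with }\lambda_n\le n.
\end{equation}
\end{theorem}

\begin{remark}
The single sequence $\lambda_n=n$ is not enough. Let $\gamma^{(n)}$ consist of one table of size $n$ followed by $\lfloor n^\alpha/\log n\rfloor$ tables of size $j_n=\lfloor n^{(1-\alpha)/2}\rfloor$. Then $\beta^{(n)}(0)\to\{(0,1)\}$ under $d_\alpha$. But for $\lambda_n=n/j_n$ the total mark has order $j_n^\alpha/\log n\to\infty$.
\end{remark}

\paragraph{Conventions.} We write $\|\cdot\|_q$ for the $L^q$-norm, $q\ge2$. The letter $K$ denotes constants that may depend on the three parameters and on quantities called $z,b,q,M$, and on nothing else unless stated. By \emph{Bernstein's inequality} we mean the version of \cite{Fre}: a martingale started at $0$, with jumps bounded by $1$, exceeds $\sqrt{2vy}+y$ in absolute value while its predictable variation is at most $v$ with probability at most $2e^{-y}$. For measures or kernels on $\cC$ or $\cI^*$, we write
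\[
\mu\preceq\mu'\quad\text{to mean}\quad\begin{cases}\mu=\mu'&\text{if }\theta\ge0,\\ \mu\le\mu'\text{ away from the state }\emptyset&\text{if }\theta<0.\end{cases}
\]

\section{Convergence in the Hausdorff metric}\label{sec:H}

\subsection{Preliminaries: thinning and growth}

Let $T_p$ be the kernel that keeps each customer independently with probability $p$. Then $(T_{e^{-s}})$ is the semigroup of departures alone. Let $(Y_s)$ be the semigroup of arrivals alone. For $\phi:\cC\to\mathbb R$, put $\nabla\phi=\phi((1))-\phi(\emptyset)$. Also put $g_p(\sigma)=(1-p)^{\|\sigma\|}\mathbf 1\{\sigma\ne\emptyset\}$.

\begin{lemma}\label{lem:comm}
For $p\in(0,1)$, we have $pT_p\cA\phi=\cA T_p\phi+\theta^-p\,g_p\nabla\phi$.
\end{lemma}

\begin{proof}
Let $\mD$ be the matrix of departure rates and $\mN$ the diagonal matrix of sizes. Let $\mU$ be the matrix of arrival rates, except that we put $\mU(\emptyset,(1))=\theta$ even if this is negative. We claim that
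\begin{equation}\label{eq:comm}
\mU\mD-\mD\mU=2\mN+\theta.
\end{equation}
This is clear in row $\emptyset$. Take $\sigma\ne\emptyset$ with $k$ tables. A departure from table $j$ and an arrival can be performed in either order, with the same weight and result, unless the arrival is at table $j$, or $\sigma_j=1$ and the arrival is in an adjacent gap. These exceptional pairs lead back to $\sigma$, and so does the opening of a table followed by its removal. Their total weight in $\mU\mD$ is
\[
\sum_{i=0}^kw_i+\sum_j(\sigma_j-\alpha)(\sigma_j+1)+\sum_{j:\sigma_j=1}(w_{j-1}+w_j).
\]
Removing a singleton $j$ leaves a gap of weight $w_{j-1}+w_j-\alpha$. By our convention this also holds when $k=1$. So the total exceptional weight in $\mD\mU$ is
\[
\sum_j\sigma_j(\sigma_j-1-\alpha)+\sum_{j:\sigma_j=1}(w_{j-1}+w_j).
\]
The difference is $\theta+k\alpha+\sum_j(2\sigma_j-\alpha)=2\|\sigma\|+\theta$, which proves \eqref{eq:comm}.

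Let $\mF=\sum_j\mD^j/j!$, so that $\mF(\sigma,\tau)$ counts the sets of customers of $\sigma$ that induce $\tau$. Iterating \eqref{eq:comm} gives, at an entry $(\sigma,\tau)$ with $\|\sigma\|=N$ and $\|\tau\|=l$,
\begin{equation}\label{eq:F}
\mU\mF-\mF\mU=(N+l+\theta)\mF,\qquad\mD\mF=\mF\mD=(N-l)\mF.
\end{equation}
At this entry $T_p=p^l(1-p)^{N-l}\mF$. With $\widetilde\cA=\mU+\mD-2\mN-\theta$, it follows that $\widetilde\cA T_p-pT_p\widetilde\cA$ equals $T_p$ multiplied by
\[
(1-p)(N+l+\theta)+(1+p)(N-l)-(2N+\theta)+p(2l+\theta)=0.
\]
Finally $\cA\phi=\widetilde\cA\phi+\theta^-\mathbf 1_{\{\emptyset\}}\nabla\phi$ and $\nabla T_p\phi=p\nabla\phi$, which gives the lemma.
\end{proof}

Define $\widehat Q_t=T_{1/(1+t)}Y_{\log(1+t)}$. Let $\mu_t(\|\sigma\|,\cdot)$ and $\widehat\mu_t(\|\sigma\|,\cdot)$ be the laws of the size under $Q_t(\sigma,\cdot)$ and $\widehat Q_t(\sigma,\cdot)$.

\begin{proposition}\label{prop:Q}
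We have $Q_tT_p\preceq T_pQ_{pt}$ and $Q_t\preceq\widehat Q_t$. Moreover,
\begin{equation}\label{eq:Q}
Q_t(\sigma,\cdot)=\widehat Q_t(\sigma,\cdot)+\sum_{N\ge0}(\mu_t-\widehat\mu_t)(\|\sigma\|,N)\,\pi_N.
\end{equation}
\end{proposition}

\begin{proof}
The chain does not explode. So if $u$ and $v$ are bounded and $\partial_tu=\cA u+v$, Dynkin's formula gives $u(t)=Q_tu(0)+\int_0^tQ_{t-r}v(r)\,dr$. Let $\phi$ be bounded.

For $u(t)=T_pQ_{pt}\phi$ we have $\partial_tu=pT_p\cA Q_{pt}\phi$. By Lemma~\ref{lem:comm}, $v(t)=\theta^-p\,g_p\nabla Q_{pt}\phi$.

For $u(t)=\widehat Q_t\phi$, put $p=1/(1+t)$ and $s=\log(1+t)$. The generators of departures and arrivals add up to $\cA$, so $\partial_tu=pT_p\cA Y_s\phi$. Hence $v(t)=\theta^-p\,g_p\nabla Y_s\phi$.

In both cases $v=0$ if $\theta\ge0$. If $\theta<0$, then $\emptyset$ is absorbing, so $v\ge0$ whenever $\phi\ge0$ and $\phi(\emptyset)=0$. This proves the two relations. The total arrival rate depends only on the size, so $Y_s((1),\cdot)$ is a mixture of the $\pi_N$. Therefore $Q_t(\sigma,\cdot)-\widehat Q_t(\sigma,\cdot)$ is a signed mixture of the $\pi_N$. Its coefficients are found by looking at sizes.
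\end{proof}

We next describe the limit of the arrivals-only chain. Let $\nu(dx)=\alpha x^{-1-\alpha}dx/\Gamma(1-\alpha)$, so that $\int(1-e^{-\lambda x})\nu(dx)=\lambda^\alpha$. A \emph{filler} is the partition formed by the jumps, in their order, of a subordinator with L\'evy measure $e^{-x}\nu(dx)$, run up to an independent standard exponential time. For $\sigma=(\sigma_1,\dots,\sigma_k)\ne\emptyset$, put
\begin{align*}
\Xi_\sigma&=\Xi^{-}\star(G_1)\star\cF_1\star(G_2)\star\dots\star\cF_{k-1}\star(G_k)\star\Xi^{+},\\
\Xi^{-}&=\dots\star e^{-u_2}\big((G_2')\star\cF_2'\big)\star e^{-u_1}\big((G_1')\star\cF_1'\big).
\end{align*}
Here $(x)$ is a single block of length $x$, $G_i\sim\mathtt{Gamma}(\sigma_i-\alpha)$, $G_i'\sim\mathtt{Gamma}(1-\alpha)$, the $\cF_i$ and $\cF_i'$ are fillers, and $u_1<u_2<\cdots$ is a Poisson process of rate $\theta_1$. The partition $\Xi^+$ is the mirror image of the same construction with rate $\theta_2$. All ingredients are independent. If $\theta>0$, let $\Xi_\emptyset=e^{-u}\Xi_{(1)}$ for an independent exponential $u$ of rate $\theta$. Otherwise let $\Xi_\emptyset=\emptyset$.

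\begin{lemma}\label{lem:growth}
If $Y(s)\sim Y_s(\sigma,\cdot)$, then $e^{-s}Y(s)\to\Xi_\sigma$ in distribution as $s\to\infty$. Moreover, $\|d_H(\Xi_\sigma,\sigma)\|_q\le K\sqrt{1+\|\sigma\|}$.
\end{lemma}

\begin{proof}
The tables and gaps of $\sigma$ develop independently. Recall that if $V$ increases by one at rate $V$, then $e^{-s}V(s)$ is a martingale converging in every $L^q$ to a $\mathtt{Gamma}(V(0))$ variable. So the rescaled masses of the tables converge to the $G_i$, and that of gap $i$ to a $\mathtt{Gamma}(w_i)$ variable.

Independently of its mass process, an interior gap is filled by an $(\alpha,\alpha)$ Chinese restaurant process whose tables are in uniformly random order. Its ranked frequencies converge to the Poisson--Dirichlet$(\alpha,\alpha)$ law. By \cite[Proposition 21]{PY}, this law multiplied by an independent $\mathtt{Gamma}(\alpha)$ variable is that of the ranked blocks of a filler. These blocks are also in uniformly random order, so the limit is a filler.

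In gap $0$, leftmost tables are created at rate $\theta_1$, each with a new interior gap to its right. The pieces created after time $u$ have expected rescaled mass at most $\theta_1e^{-u}$, so the limit is $\Xi^-$. Gap $k$ is symmetric. From $\emptyset$ we wait for the first arrival.

For the estimate, realise the masses of the gaps and tables, from left to right, as consecutive increments of a gamma process $\Gamma$ on $[0,\|\sigma\|+\theta]$. Let $s_i=\sigma_1+\dots+\sigma_i$. The partition points of $\Xi_\sigma$ in gap $i$ lie in $[\Gamma(x),\Gamma(y)]$ for some $x,y$ within $K$ of $s_i$. Thus $d_H(\Xi_\sigma,\sigma)\le K+\sup_x|\Gamma(x)-x|$, and Doob's inequality applies. The case $\sigma=\emptyset$ is immediate.
\end{proof}

\subsection{The limiting semigroup}

For $\beta\in\cI^*$, drop a Poisson process of rate $\lambda$ on $[0,\|\beta\|]$. Seat points in the same block at one table, and seat each point in $G(\beta)$ alone. Let $\Lambda_\lambda(\beta,\cdot)$ be the law of the resulting composition. This is the Poisson version of Gnedin's ordered paintbox \cite{Gne}. The following estimates are proved in Appendix~\ref{app:A}.

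\begin{lemma}\label{lem:sample}
\begin{itemize}
\item[(a)] If $\sigma\sim\Lambda_\lambda(\beta,\cdot)$, then $\|d_H(\sigma/\lambda,\beta)\|_q\le K(\sqrt{\|\beta\|/\lambda}+1/\lambda)$.
\item[(b)] $\TV(\Lambda_\lambda(\beta,\cdot),\Lambda_\lambda(\beta',\cdot))\le\big(\lambda+2\lambda^2(\|\beta\|+\|\beta'\|)\big)d_H(\beta,\beta')$.
\item[(c)] $\TV(T_p(\sigma,\cdot),\Lambda_p(\sigma,\cdot))\le p^2\|\sigma\|$.
\end{itemize}
\end{lemma}

For $t>0$, let $\widehat P_t(\gamma,\cdot)$ be the law of $2t\,\Xi_\sigma$, where $\sigma\sim\Lambda_{1/2t}(\gamma,\cdot)$. Take $Z$ as in (F1), started from $\|\gamma\|$, and an independent $\bar\gamma$ as in (F2). Define
\begin{equation}\label{eq:P}
P_tf(\gamma)=\bE f(2t\,\Xi_\sigma)+\bE f(Z(t)\bar\gamma)-\bE f(2t\|\Xi_\sigma\|\,\bar\gamma).
\end{equation}

\begin{proposition}\label{prop:P}
The kernels $P_t$ form a Feller semigroup, and the convergence statements of Theorem~\ref{thm:dust} hold for the associated process $\beta$. Moreover,
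\begin{equation}\label{eq:inter}
P_t\preceq\widehat P_t,\qquad P_t\Lambda_n\preceq\Lambda_nQ_{2nt}.
\end{equation}
If $\|\beta(0)\|\le z$, the $\frac13$-H\"older constant of $\beta$ on $[0,b]$ under $d_H$ has $L^q$-norm at most $K$.
\end{proposition}

\begin{proof}
Let $\gamma^{(n)}/n\to\gamma$ and $p=1/(1+2nt)$. By Lemma~\ref{lem:sample}(b,c), $T_p(\gamma^{(n)},\cdot)\to\Lambda_{1/2t}(\gamma,\cdot)$ in total variation. By Lemma~\ref{lem:growth}, the law $\widehat Q_{2nt}(\gamma^{(n)},\cdot)$, rescaled by $1/n$, converges to $\widehat P_t(\gamma,\cdot)$. Applying (F1) and (F2) to the sum in \eqref{eq:Q}, we obtain
\begin{equation}\label{eq:cc}
\bE f(\beta^{(n)}(t))\to P_tf(\gamma)\qquad\text{for all bounded continuous }f.
\end{equation}
So $P_t$ is a probability kernel, and $P_t\preceq\widehat P_t$ by Proposition~\ref{prop:Q}.

Every $\gamma$ is a limit of rescaled compositions, and \eqref{eq:cc} holds along every approximating sequence. Hence $P_tf$ is continuous, the convergence is uniform over initial states of bounded mass, and the semigroup property passes to the limit. If $f$ vanishes at infinity, then both sides of \eqref{eq:cc} are uniformly small for large initial mass. This follows from (F1) and the monotonicity of the birth--death chain $\|C^{(n)}\|$ in its initial state. For such $f$ the convergence is thus uniform over all initial states.

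Lemmas~\ref{lem:growth} and~\ref{lem:sample}(a) give
\begin{equation}\label{eq:mom}
\Big(\int d_H(\gamma',\gamma)^q\,P_t(\gamma,d\gamma')\Big)^{1/q}\le K\big(\sqrt{t\|\gamma\|}+t\big)
\end{equation}
with $\widehat P_t$ in place of $P_t$. For $P_t$ itself we must add the contribution of $\gamma'=\emptyset$. It is at most $\|Z(t)-Z(0)\|_q$, which obeys the same bound by the Burkholder--Davis--Gundy inequality. So $(P_t)$ is strongly continuous, and hence Feller. Kolmogorov's criterion and \eqref{eq:mom} give the H\"older estimate.

Uniform convergence of the semigroups to a Feller semigroup implies convergence in the Skorokhod space \cite[Theorem 4.2.11]{EK}. The hitting time of $\emptyset$ is a function of the mass process, so (F1) identifies every joint limit point.

Finally, $Q_{2n't}T_{n/n'}\preceq T_{n/n'}Q_{2nt}$ for $n'>n$. Start from $\gamma^{(n')}$ and let $n'\to\infty$. By Lemma~\ref{lem:sample}(b,c) and \eqref{eq:cc}, we get the second relation in \eqref{eq:inter}.
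\end{proof}

\section{Convergence of diversities: proof of Theorem~\ref{thm:rate}(i)}\label{sec:upper}

\subsection{Regular partitions}

For $\beta\in\cI^*$, let $\mathrm{age}_\beta(y)=y-\max(G(\beta)\cap[0,y])$, and define
\[
\Phi_\lambda(\beta,x)=\lambda^{1-\alpha}\int_0^{x\wedge\|\beta\|}e^{-\lambda\,\mathrm{age}_\beta(y)}\,dy.
\]
Then $\lambda^\alpha\Phi_\lambda(\beta,x)$ is the expected number of tables formed by the sample points in $[0,x]$, so it increases with $\lambda$. For $\beta\in\cI_H$ it differs from $\sum_{U\subset[0,x]}(1-e^{-\lambda|U|})$ by at most $1$, and equals this sum when $x\in G(\beta)$ or $x=\infty$.

For $A\ge1$, call $\beta\in\cI_\alpha$ \emph{$A$-regular} if
\[
\|\beta\|\le A,\qquad\sup_{\lambda>0}\Phi_\lambda(\beta,\infty)\le A,\qquad\sup_x|\Phi_\lambda(\beta,x)-\sD_\beta(x)|\le A\varrho(\lambda)\quad\text{for all }\lambda\ge2.
\]
Put $c_0=\min(\alpha/7,1-\alpha)$. The next lemma is proved in Appendix~\ref{app:A}.

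\begin{lemma}\label{lem:det}
\begin{itemize}
\item[(a)] If $d_H(\beta,\beta')\le\eta$ and $\lambda\ge1$, then
\[
\sup_x|\Phi_\lambda(\beta,x)-\Phi_\lambda(\beta',x)|\le2\lambda\eta\big(1+\lambda\max(\|\beta\|,\|\beta'\|)\big).
\]
\item[(b)] If $\Phi_\lambda(\beta,x)$ has a finite limit as $\lambda\to\infty$ for each $x\le\infty$, then $\beta\in\cI_\alpha$ and the limit is $\sD_\beta(x)$.
\item[(c)] If $\beta,\beta'$ are $A$-regular and $d_H(\beta,\beta')\le\eta\le1/8$, then $d_\alpha(\beta,\beta')\le KA\eta^{c_0}$.
\item[(d)] If $\beta$ is $A$-regular and $\sigma\sim\Lambda_n(\beta,\cdot)$, then with probability at least $1-Kn^{-M}$,
\[
d_\alpha([\sigma]_n,\beta)\le KA^2r_n\quad\text{and}\quad|n^{-\alpha}\#\sigma-\sD_\beta(\infty)|\le KA\varrho(n).
\]
\end{itemize}
\end{lemma}

\subsection{Regularity of the limiting process}

Let $g(x)$ be $1-e^{-x}$ or $xe^{-x}$. Then $c_g=\int g\,d\nu$ equals $1$ or $\alpha$, respectively.

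\begin{lemma}\label{lem:static}
Let $\|\gamma\|\le z$ and $0<t\le b$, and let $\beta$ have law $P_t(\gamma,\cdot)$ or $\widehat P_t(\gamma,\cdot)$. Then $\beta\in\cI_\alpha$ almost surely. For $\lambda\ge\max(2,t^{-4/\alpha})$, with probability at least $1-K\lambda^{-M}$,
\begin{equation}\label{eq:static}
\sup_x\Big|\lambda^{-\alpha}\sum_{U\subset[0,x]}g(\lambda|U|)-c_g\sD_\beta(x)\Big|\le K\varrho(\lambda)\big(1+\sD_\beta(\infty)\big).
\end{equation}
\end{lemma}

\begin{proof}
The claims are trivial for $\beta=\emptyset$, so by \eqref{eq:inter} we may take $\beta=2t\,\Xi_\sigma$. This is a concatenation of single blocks and rescaled fillers $\cF_j/\kappa_j$. The interior gaps of $\sigma$ have $\kappa_j=1/2t$, and the other fillers have $\kappa_j=e^u/2t$ for a creation time $u$.

Condition on $\sigma$, on the $\kappa_j$ and on the exponential times $E_j$ of the fillers. The blocks of $\cF_j/\kappa_j$ are the jumps of a subordinator with L\'evy measure $e^{-\kappa_jx}\nu(dx)$, run for time $\kappa_j^{-\alpha}E_j$. Place these time intervals side by side, in the order of the fillers. They fill an interval of length
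\begin{equation}\label{eq:L}
L=\sum_j\kappa_j^{-\alpha}E_j<\infty.
\end{equation}
Let $\ell(x)$ be the supremum of the jump times of the filler blocks contained in $[0,x]$.

The sum of $g(\lambda|U|)$ over filler blocks up to time $\ell\in[0,L]$ has independent increments, jumps bounded by $1$, and variance at most $\lambda^\alpha L$. By Bernstein's inequality, with probability at least $1-2\lambda^{-M}$ it stays within $K(\sqrt{\lambda^\alpha L\log\lambda}+\log\lambda)$ of its mean. In the $j$th interval the mean grows at rate
\[
\int g(\lambda x)e^{-\kappa_jx}\nu(dx)\in\big[c_g\lambda^\alpha-\min(\lambda,\kappa_j)^\alpha,\ c_g\lambda^\alpha\big].
\]
Replacing the mean by $c_g\lambda^\alpha\ell$ and including the single blocks therefore costs at most
\[
R=1+\sum_jE_j\min\big(1,(\lambda/\kappa_j)^\alpha\big)+\sum_{\text{single blocks }U}\min(1,\lambda|U|).
\]
Now remove the conditioning. The terms attached to the tables and interior gaps of $\sigma$ have $L^q$-norm at most $K(1+z/t)$. The others form a Poisson sum over creation times $u$, whose cumulants of order up to $2q$ are at most
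\[
K\int_0^\infty\min\big(1,(2b\lambda e^{-u})^\alpha\big)\,du\le K\log\lambda.
\]
(When $\sigma=\emptyset$, the extra scaling factor only decreases $R$.) Hence $\|R\|_q\le K\lambda^{\alpha/4}$ for each $q$, and $\bP(R>\lambda^{\alpha/2})\le K\lambda^{-M}$.

This proves \eqref{eq:static} with $\ell(x)$ and $L$ in place of $\sD_\beta(x)$ and $\sD_\beta(\infty)$. Take $g(x)=1-e^{-x}$ and let $\lambda\to\infty$ through the integers. The Borel--Cantelli lemma and monotonicity give $\Phi_\lambda(\beta,x)\to\ell(x)$ for all $x$. So $\sD_\beta=\ell$ by Lemma~\ref{lem:det}(b).
\end{proof}

\begin{proposition}\label{prop:reg}
There is $B=B(\alpha)$ such that for $\|\beta(0)\|\le z$ and $m\ge2$, the following holds with probability at least $1-K/m$. For all $t\in[1/m,b]$, $\beta(t)$ is $m^B$-regular, and
\begin{equation}\label{eq:hol}
\|\beta(t)\|\le m,\qquad d_H(\beta(s),\beta(t))\le m|t-s|^{1/3}\qquad\text{for all }s,t\in[0,b].
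\end{equation}
\end{proposition}

\begin{proof}
We may assume that $m$ is large. Proposition~\ref{prop:P} gives \eqref{eq:hol}. Let $\lambda_0=\lceil m^{4/\alpha}\rceil$. For each integer $\lambda\ge\lambda_0$, apply Lemma~\ref{lem:static} with $M=18$ and $g(x)=1-e^{-x}$, at all integers $\lambda'\in[\lambda,2\lambda]$ and all times in a grid of mesh $\lambda^{-15}$ in $[1/m,b]$. The total failure probability is at most $K/\lambda_0$.

When \eqref{eq:static} holds and $m$ is large, $1+\sD_{\beta(t)}(\infty)\le K(1+\Phi_\lambda(\beta(t),\infty))$. So at these times and for these $\lambda,\lambda'$,
\begin{equation}\label{eq:dyad}
\sup_x|\Phi_{\lambda'}(\beta(t),x)-\Phi_\lambda(\beta(t),x)|\le K\varrho(\lambda)\big(1+\Phi_\lambda(\beta(t),\infty)\big).
\end{equation}
By \eqref{eq:hol}, every $\beta(t)$ is within $d_H$-distance $\lambda^{-4}$ of a value at a grid time. By Lemma~\ref{lem:det}(a), moving to that time changes $\Phi_\lambda$ and $\Phi_{\lambda'}$ by at most $K/\lambda$. So \eqref{eq:dyad} holds for all $t\in[1/m,b]$. It extends to real $\lambda'\in[\lambda,2\lambda]$ because $\lambda^\alpha\Phi_\lambda$ is monotone.

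For $\lambda\le\lambda_0$ we have $\Phi_\lambda(\beta(t),\infty)\le\lambda_0m$. Iterate \eqref{eq:dyad} along $\lambda_02^i$, using $\sum_i\varrho(\lambda_02^i)\le K$. This gives $\Phi_\lambda(\beta(t),\infty)\le K\lambda_0m$ for all $\lambda$. A second summation shows that $\Phi_\lambda(\beta(t),\cdot)$ converges uniformly, with error at most $K\lambda_0m\varrho(\lambda)$ for $\lambda\ge\lambda_0$. By Lemma~\ref{lem:det}(b), $\beta(t)\in\cI_\alpha$ and the limit is its diversity. As $\varrho\ge1/\lambda_0$ on $[2,\lambda_0]$, the partition $\beta(t)$ is $K\lambda_0^2m$-regular.
\end{proof}

Letting $m\to\infty$ and using Lemma~\ref{lem:det}(c) completes the proof of Theorem~\ref{thm:dust}.

\subsection{The coupling}

\begin{proposition}\label{prop:couple}
Let $0<a<\min(1,b)$ and $\|\gamma\|,\|\gamma^{(n)}\|/n\le z$, and let $\beta$ start from $\gamma$. There is a coupling of $C^{(n)}$ and $\beta$ with the following property. For $2/a\le m\le n^{\alpha/8}$ and $A=m^B$, outside an event of probability at most
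\[
K\Big(\frac1m+\frac{d_H(\gamma^{(n)}/n,\gamma)+n^{-1/2}}{a^2}\Big),
\]
we have $\Delta_n\le KA^2r_n$ and $\Delta_n^\#\le KA\varrho(n)$, and for all $t\in[a,b]$ the composition $\sigma=C^{(n)}(2nt)$ satisfies
\begin{equation}\label{eq:single}
\#\sigma\le KAn^\alpha,\qquad|\#_1\sigma-\alpha\#\sigma|\le KAn^\alpha\varrho(n).
\end{equation}
\end{proposition}

Theorem~\ref{thm:rate}(i) follows by letting $n\to\infty$ and then $m\to\infty$. (Decrease $a$ first if $a\ge1$.)

\begin{proof}
We first treat a chain $\widetilde C$ with initial law $\Lambda_n(\gamma,\cdot)$. Let $\delta=n^{-3-3/c_0}$ and $t_j=j\delta$ for $0\le j\le j^*=\lceil b/\delta\rceil$. Abbreviate $P=P_\delta$, $Q=Q_{2n\delta}$ and $\Lambda=\Lambda_n$. Let $S=\cC$ if $\theta\ge0$, and $S=\cC\setminus\{\emptyset\}$ if $\theta<0$.

\emph{Step 1: coupling on the grid.} We define a Markov chain $(X_j,W_j)$ on $(\cI^*\cup\{\dagger\})\times\cC$. Let $X_0=\gamma$ and $W_0\sim\Lambda(\gamma,\cdot)$. From the state $(x,w)$, first draw $w'\sim Q(w,\cdot)$. If $x\ne\dagger$ and $w'\in S$, draw $x'$ from
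\[
\frac{P(x,dx')\,\Lambda(x',w')}{\Lambda Q(x,w')}.
\]
By \eqref{eq:inter} this is a sub-probability measure, and we assign its missing mass to $\dagger$. In all other cases put $x'=\dagger$.

The chain $W$ has kernel $Q$ in the joint filtration. It cannot enter $S$ from outside $S$. So induction gives, for $j\ge1$, $x_0=\gamma$ and $w\in S$,
\begin{equation}\label{eq:DF}
\bP(X_1\in dx_1,\dots,X_j\in dx_j,\,W_j=w)=\prod_{i=1}^jP(x_{i-1},dx_i)\,\Lambda(x_j,w)\qquad\text{on }(\cI^*)^j.
\end{equation}

If $\theta\ge0$, then $X$ never reaches $\dagger$, and we put $J=j^*$. If $\theta<0$, put $\eta=n^{\alpha/4-1}$, and let $J$ be the first $j$ with $\|X_j\|\le\eta$, or $j^*$ if there is none. Say that the coupling \emph{fails} if $X$ reaches $\dagger$ by step $J$. By \eqref{eq:DF}, the law of $(X_j)_{j\le J}$ without failure is dominated by the law of $(\beta(t_j))$ stopped by the same rule. For $\theta<0$ and $J\ge1$, the missing mass is $\bE e^{-n\|\beta(t_J)\|}$. Outside an event of probability $K/n$ we have $\|\beta(t_J)\|\ge\eta/2$, by \eqref{eq:hol} with $n$ in place of $m$. So the coupling fails with probability at most $K/n$.

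Without failure, set $\beta(t_j)=X_j$ for $j\le J$. On failure, draw the stopped sequence from the normalised missing part of its law. Set $\widetilde C(2nt_j)=W_j$ for all $j$. Complete each of $\beta$ and $\widetilde C$ by its conditional law given these values.

\emph{Step 2: estimates on the grid.} We discard failure and the exceptional event of Proposition~\ref{prop:reg} on $[0,b+1]$. Consider grid times $t_j\ge1/m$.

By \eqref{eq:DF}, the law of $(\beta(t_j),W_j)$ on $\{j\le J\}$ is dominated by that of $\beta(t_j)$ together with a $\Lambda$-sample from it. Apply Lemma~\ref{lem:det}(d), with $M$ large enough for a union bound over the grid. Outside an event of probability $K/n$, for all such $j\le J$,
\begin{equation}\label{eq:grid}
d_\alpha([W_j]_n,\beta(t_j))\le KA^2r_n,\qquad|n^{-\alpha}\#W_j-\sD_{\beta(t_j)}(\infty)|\le KA\varrho(n).
\end{equation}
Given the partition, the number of singletons in a sample is a sum of independent Bernoulli variables with total mean $\sum_Un|U|e^{-n|U|}$. So Bernstein's inequality and Lemma~\ref{lem:static} with $g(x)=xe^{-x}$ give, in the same way, $|n^{-\alpha}\#_1W_j-\alpha\sD_{\beta(t_j)}(\infty)|\le KA\varrho(n)$. Thus $W_j$ satisfies \eqref{eq:single}.

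Suppose that $J<j^*$, so that $\theta<0$. Both $\|W_j\|$ and $n\|\beta(t_j)\|$ are nonnegative supermartingales. Their expectations at step $J$, on this event and without failure, are at most $n\eta=n^{\alpha/4}$. Outside an event of probability $2n^{-\alpha/4}$, both stay below $n^{\alpha/2}$ from then on. In that case $\#W_j\le n^{\alpha/2}$ and
\[
\sD_{\beta(t_j)}(\infty)\le n^{1-\alpha}\|\beta(t_j)\|+A\varrho(n)\le KA\varrho(n).
\]
So \eqref{eq:grid} and \eqref{eq:single} also hold for $j>J$.

\emph{Step 3: other times.} Outside an event of probability $K/n$, the size of $\widetilde C$ stays below $n^2$ up to time $2n(b+1)$. Until then, $t\mapsto\widetilde C(2nt)$ jumps at rate at most $Kn^3$. Since $\delta\le n^{-7}$, the probability that it jumps twice in some grid interval is at most $K/n$. So for $t\in[t_j,t_{j+1}]\cap[a,b]$ we have $\widetilde C(2nt)\in\{W_j,W_{j+1}\}$. By \eqref{eq:hol} and Lemma~\ref{lem:det}(c), $\beta(t)$ is within $d_\alpha$-distance $KA/n$ of both $\beta(t_j)$ and $\beta(t_{j+1})$. This proves all the estimates for $\widetilde C$.

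\emph{Step 4: changing the initial state.} We claim that for $\sigma,\sigma'\in\cC$ and $p=1/(1+t)$,
\begin{equation}\label{eq:forget}
\TV(Q_t(\sigma,\cdot),Q_t(\sigma',\cdot))\le2\TV(T_p(\sigma,\cdot),T_p(\sigma',\cdot))+p\big|\|\sigma\|-\|\sigma'\|\big|.
\end{equation}
By \eqref{eq:Q}, it is enough to bound the distance between $\mu_t(\|\sigma\|,\cdot)$ and $\mu_t(\|\sigma'\|,\cdot)$ by the last term. Couple the two birth--death chains monotonically. Their difference is dominated by a critical binary branching process with unit rates, in which each initial individual has descendants at time $t$ with probability $p$. This proves \eqref{eq:forget}.

Take $t=2na$, $\sigma=\gamma^{(n)}$ and $\sigma'\sim\Lambda_n(\gamma,\cdot)$. By Lemma~\ref{lem:sample}(b,c), the right side of \eqref{eq:forget} is at most
\[
Ka^{-2}(1+\|\sigma'\|/n)\big(d_H(\sigma/n,\sigma'/n)+1/n\big).
\]
By Lemma~\ref{lem:sample}(a), its mean is at most $Ka^{-2}(d_H(\gamma^{(n)}/n,\gamma)+n^{-1/2})$. Couple $C^{(n)}(2na)$ and $\widetilde C(2na)$ maximally, and let the chains continue together when they agree.
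\end{proof}

\section{Optimality: proof of Theorem~\ref{thm:rate}(ii)}\label{sec:lower}

Write $\sD_t=\sD_{\beta(t)}(\infty)$. This process is continuous on $(0,\infty)$. Hence $H$ is a countable union of events
\[
H'=\{\sD_t\ge\varepsilon\text{ for all }t\in I\},
\]
where $\varepsilon>0$ and $I\subset[a,b]$ is a non-degenerate interval. It suffices to treat one such event. Since $\Delta_n\ge\Delta_n^\#$, it is enough to prove lower bounds of order $n^{\alpha-1}$ for $\Delta_n$ and of order $\varrho(n)$ for $\Delta_n^\#$.

\subsection{Missing mass}

Fix $t\in I$. On $H'$, the $j$th largest block of $\beta(t)$ has length asymptotic to $(\sD_t/(\Gamma(1-\alpha)j))^{1/\alpha}$. Let $R_n$ be the mass outside the $\lfloor(\sD_t+1)n^\alpha\rfloor$ largest blocks. Then $n^{1-\alpha}R_n$ has a strictly positive limit on $H'$. If $\Delta_n\le1$, then $C^{(n)}(2nt)$ has at most $(\sD_t+1)n^\alpha$ tables. Every matching then omits mass at least $R_n$ from $\beta(t)$, so $\Delta_n\ge R_n$. The law of $(R_n,\mathbf 1_{H'})$ does not depend on the coupling, and the first bound follows.

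\subsection{Short-time oscillations}

Fix a large $m$, put $A=m^B$, and let $h\in(0,1)$. Consider a grid of mesh $\delta=h/n$ in $I$. We show that, for small $h$, the limit oscillates more on this grid than the chain does. Each estimate concerns only one of the two processes, so it holds under every coupling.

\emph{The chain.} The number of tables increases at rate $\alpha\#\sigma+\theta$ (or $\theta^+$ at $\emptyset$) and decreases at rate $\#_1\sigma$. By Proposition~\ref{prop:couple}, \eqref{eq:single} holds throughout $I$ with probability at least $1-K/m-o(1)$. A grid step takes time $2h$ for $C^{(n)}$. Under \eqref{eq:single}, the drift of $\#C^{(n)}$ over one step is at most $KAhn^\alpha\varrho(n)$ in absolute value, and its martingale part has predictable variation at most $KAhn^\alpha$. Apply Bernstein's inequality with $y=2\log n$ to each step. With probability at least $1-K/m-o(1)$, every grid increment of $n^{-\alpha}\#C^{(n)}(2nt)$ is at most
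\begin{equation}\label{eq:small}
KA\sqrt h\,\varrho(n)
\end{equation}
in absolute value. Here $K$ does not depend on $h$.

\emph{The limit.} Let $\Gamma_r\sim\mathtt{Gamma}(r)$ with $r\ge1$. By Stirling's formula, its density at $r+u\sqrt r$ is at least $c\,r^{-1/2}e^{-u^2}$ for $|u|\le\sqrt r/2$, with an absolute constant $c>0$. Integrating over $|u|\le2y$ gives
\begin{equation}\label{eq:anti}
\bP(|\Gamma_r-x|\ge y\sqrt r)\ge c\,e^{-4y^2}\qquad\text{for all }x\in\mathbb R\text{ and }1\le y\le\sqrt r/4.
\end{equation}

Call a grid time $t$ \emph{good} if $\sD_t\ge\varepsilon$ and $\Phi_{1/2\delta}(\beta(t),\infty)\ge\varepsilon/2$. Condition on the past up to a good time, and first make the next step with $\widehat P_\delta$. The sample $\sigma$ has a number of tables which is a sum of independent Bernoulli variables, with mean at least $\varepsilon(2\delta)^{-\alpha}/2$. So for large $n$, with probability at least $1/2$,
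\[
r:=\#\sigma-1\ge\varepsilon(2\delta)^{-\alpha}/4.
\]
Given $\sigma$, formula \eqref{eq:L} shows that the new total diversity is $(2\delta)^\alpha\Gamma_r$ plus an independent variable. Take $y^2=\frac18\log n$ in \eqref{eq:anti}. With conditional probability at least $\frac c2n^{-1/2}$,
\begin{equation}\label{eq:large}
|\sD_{t+\delta}-\sD_t|\ge(2\delta)^\alpha y\sqrt r\ge\tfrac16\sqrt\varepsilon\,h^{\alpha/2}\varrho(n).
\end{equation}
For large $n$, a step to $\emptyset$ also produces an increment of at least the size on the right of \eqref{eq:large}. Since $P_\delta\preceq\widehat P_\delta$, the probability of such an increment is therefore no smaller under $P_\delta$.

The grid has at least $|I|n/2$ steps for large $n$. So the probability that all grid times are good and no such increment occurs is at most $(1-\frac c2n^{-1/2})^{|I|n/2}\to0$. On $H'$ and the event of Proposition~\ref{prop:reg}, all grid times are good for large $n$.

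\emph{Conclusion.} As $\alpha<1$, we can choose $h=h(m,\varepsilon)$ with $KA\sqrt h\le\frac1{12}\sqrt\varepsilon\,h^{\alpha/2}$. Comparing \eqref{eq:small} and \eqref{eq:large} yields
\[
\limsup_{n\to\infty}\bP\Big(H'\cap\big\{\Delta_n^\#<\tfrac1{24}\sqrt\varepsilon\,h^{\alpha/2}\varrho(n)\big\}\Big)\le K/m.
\]
Let $m\to\infty$. \qed

\section{Time zero: proof of Theorem~\ref{thm:zero}}\label{sec:zero}

Put $\lambda(t)=n/(1+2nt)$, so that $1/\lambda(t)=2t+1/n$. Let $c_1=\frac12\min(\alpha,1-\alpha)$. The next lemma is proved in Appendix~\ref{app:B}.

\begin{lemma}\label{lem:early}
Let $\|\gamma^{(n)}\|\le zn$ and $\lambda=\lambda(t)\ge1$, and let $\Psi$ be the total mark of $\gamma^{(n)}_\lambda$. If $\tau\sim\widehat Q_{2nt}(\gamma^{(n)},\cdot)$, then $\|d_\alpha([\tau]_n,\gamma^{(n)}_\lambda)\|_q\le K(1+\Psi)\lambda^{-c_1}$.
\end{lemma}

Since $\gamma\ne\emptyset$, (F1) gives
\begin{equation}\label{eq:alive}
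\lim_{a\downarrow0}\limsup_{n\to\infty}\bP\big(\beta^{(n)}\text{ visits }\emptyset\text{ during }[0,a]\big)=0.
\end{equation}

\emph{Necessity.} Suppose that the couplings exist. Each $\beta^{(n)}$ is constant until its first jump, so $\beta(t)\to\gamma$ in probability under $d_\alpha$ as $t\downarrow0$. Given $\lambda_n$, choose $t_n\to0$ with $\lambda(t_n)=\lambda_n$. Then $\beta^{(n)}(t_n)\to\gamma$ in probability. By \eqref{eq:alive} and Proposition~\ref{prop:Q}, the laws $Q_{2nt_n}(\gamma^{(n)},\cdot)$ and $\widehat Q_{2nt_n}(\gamma^{(n)},\cdot)$ are at total variation distance $o(1)$. So Lemma~\ref{lem:early} gives $d_\alpha(\gamma^{(n)}_{\lambda_n},\gamma)\le o(1)(1+\Psi_n)$. As $\Psi_n\le\sD_\gamma(\infty)+d_\alpha(\gamma^{(n)}_{\lambda_n},\gamma)$, we get \eqref{eq:R}.

\emph{Sufficiency.} Fix $\varepsilon\in(0,1)$, on which constants may now depend. By \eqref{eq:R}, we have $d_\alpha(\gamma^{(n)}_{\lambda(t)},\gamma)\le\varepsilon$ for all small $t$ and all large $n$. For such $t$ and $n$, Lemma~\ref{lem:early}, Proposition~\ref{prop:Q} and Markov's inequality give, for every $M$,
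\begin{equation}\label{eq:poly}
\bP\big(\beta^{(n)}(t)\ne\emptyset,\ d_\alpha(\beta^{(n)}(t),\gamma)>2\varepsilon\big)\le K(t+1/n)^M.
\end{equation}
Choose $\kappa\in(0,\alpha/8]$ with $n^{2\kappa B}r_n\to0$, and let $a_n=2n^{-\kappa}$. Let $a$ be small. We work on the event that $\beta^{(n)}$ avoids $\emptyset$ during $[0,a]$.

On $[0,a_n]$, apply \eqref{eq:poly} on a grid of mesh $n^{-7}$. As in Step 3 above, with probability tending to one the chain takes no values other than those at grid times. Hence $d_\alpha(\beta^{(n)}(t),\gamma)\le2\varepsilon$ throughout $[0,a_n]$, outside an event of probability $o(1)$.

On $[a_n,a]$, let $\widetilde\beta$ be the limit process started from $\gamma^{(n)}/n$. By Proposition~\ref{prop:couple} with $m=n^\kappa$, we can couple it to $\beta^{(n)}$ so that their $d_\alpha$-distance is at most $\varepsilon$ on this interval, with probability $1-o(1)$. By Proposition~\ref{prop:reg} and Lemma~\ref{lem:det}(c), there is $B'$ such that, with probability at least $1-K/m$,
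\[
d_\alpha(\widetilde\beta(s),\widetilde\beta(t))\le K/m\qquad\text{for all }s,t\in[1/m,1]\text{ with }|s-t|\le m^{-B'}.
\]
Use this for each $m=2^i$ such that $[1/m,2/m]$ meets $[a_n,a]$. Apply \eqref{eq:poly} on a grid of mesh $m^{-B'}$ in the intersection. For large $M$, the failure probability for each $m$ is at most $K/m$, and these sum to at most $Ka$. Otherwise $d_\alpha(\beta^{(n)}(t),\gamma)\le4\varepsilon+Ka$ on $[a_n,a]$.

Together with \eqref{eq:alive}, this proves
\[
\lim_{a\downarrow0}\limsup_{n\to\infty}\bP\Big(\sup_{t\le a}d_\alpha(\beta^{(n)}(t),\gamma)>5\varepsilon\Big)=0.
\]
Apply Theorem~\ref{thm:rate}(i) on $[a',a]$ and let $a'\downarrow0$. It follows that $\sup_{t\le a}d_\alpha(\beta(t),\gamma)\to0$ in probability as $a\downarrow0$. The couplings of Theorem~\ref{thm:rate}(i) on $[a'_n,b]$, with $a_n'\downarrow0$ slowly enough, now have the required property. \qed

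\section{An application to chains of fixed size}\label{sec:fixed}

Let $X^{(n)}$ be the discrete-time chain on compositions of $n$ in which each step consists of one arrival, placed with probabilities proportional to the arrival rates, followed by a uniform departure. For $\|\beta(0)\|=1$, the \emph{de-Poissonisation} of $\beta$ is
\[
\bar\beta(u)=\frac{\beta(t_u)}{\|\beta(t_u)\|},\qquad\text{where }\int_0^{t_u}\frac{ds}{\|\beta(s)\|}=u.
\]
It is defined for all $u\ge0$, by Lamperti's representation of the squared Bessel process.

\begin{theorem}\label{thm:fixed}
If $X^{(n)}(0)/n\to\beta(0)\in\cI^*$, then $(X^{(n)}(\lfloor2n^2u\rfloor)/n,\,u\ge0)\to\bar\beta$ in distribution in $\mathbb D([0,\infty),\cI^*)$.
\end{theorem}

Given \eqref{eq:comm}, the existence of some Feller limit also follows from the method of \cite{RR,FR}. The new point is its identification.

\begin{proof}
For $\|\tau\|=l<N=\|\sigma\|$, put $F_\tau(\sigma)=\mF(\sigma,\tau)/\binom Nl$. Define a triangular matrix $\cL$ on the indices by
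\[
\cL F_\tau=l\sum_{\tau'}\mU(\tau',\tau)F_{\tau'}-l(l-1+\theta)F_\tau.
\]
By \eqref{eq:F}, $\mD F_\tau=NF_\tau$ and $\mU F_\tau=(N+\theta)F_\tau+\cL F_\tau/(N+1)$. Thus $\cA F_\tau=\cL F_\tau/(N+1)$, while the transition operator of $X^{(n)}$ acts on these functions as $I+\cL/((n+1)(n+\theta))$.

Let $\bar F_\tau(\gamma)$ be the probability that $l$ independent uniform points of $[0,\|\gamma\|]$ induce $\tau$. It is scale invariant, and it is continuous away from $\emptyset$ by Lemma~\ref{lem:sample}(b). Also $|F_\tau(\sigma)-\bar F_\tau(\sigma)|\le l^2/N$. Pass to the limit in Dynkin's formula, using Theorem~\ref{thm:dust} and stopping before the mass becomes small. We find that
\[
\bar F_\tau(\beta(t))-\int_0^t\frac{2\cL\bar F_\tau(\beta(s))}{\|\beta(s)\|}\,ds
\]
is a local martingale up to the hitting time of $\emptyset$. After the time change, $\bar F_\tau(\bar\beta(u))-\int_0^u2\cL\bar F_\tau(\bar\beta(v))\,dv$ is a martingale.

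The span of the $\bar F_\tau$ is a unital algebra that separates partitions of $[0,1]$, so it is dense in the continuous functions on that compact space \cite{Gne,RR}. The functions with $\|\tau\|\le l$ form a finite system closed under $\cL$. Solving this linear system shows that $\bar\beta$ is a Feller process whose semigroup acts on them as $e^{2u\cL}$. The $\lfloor2n^2u\rfloor$th power of $I+\cL/((n+1)(n+\theta))$ converges to the same matrix. So the semigroups converge uniformly on a dense set of functions, and \cite[Theorem 4.2.12]{EK} gives the result.
\end{proof}

\appendix

\section{Sampling estimates}\label{app:A}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
(a) Let $\Pi$ be the counting function of the Poisson points. Almost surely $G(\sigma)=\{\Pi(x):x\in G(\beta)\}$. So $d_H(\sigma/\lambda,\beta)\le\sup_{x\le\|\beta\|}|\Pi(x)/\lambda-x|$, and Doob's inequality applies.

(b) Use the same points for both partitions, and let $\eta=d_H(\beta,\beta')$. A point falls between $\|\beta\|$ and $\|\beta'\|$ with probability at most $\lambda\eta$. Suppose that points $x<y$ share a block $U$ of $\beta$ but not a block of $\beta'$. Then $x$ is within $\eta$ of the left end of $U$, or $y$ is within $\eta$ of its right end. The expected number of such pairs is at most $\lambda^2\sum_U2\eta|U|\le2\lambda^2\eta\|\beta\|$. Now exchange $\beta$ and $\beta'$.

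(c) For each customer, couple a Bernoulli$(p)$ and a Poisson$(p)$ variable so that they differ with probability at most $p^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:det}]
(a) We have $\mathrm{age}_{\beta'}(y+\eta)\le\mathrm{age}_\beta(y)+2\eta$. Hence
\[
e^{-\lambda\,\mathrm{age}_\beta(y)}\le e^{-\lambda\,\mathrm{age}_{\beta'}(y+\eta)}+2\lambda\eta.
\]
Integrate, noting that the shift changes the range of integration by at most $2\eta$, and use symmetry.

(b) There is no dust, because $\Phi_\lambda(\beta,\infty)\ge\lambda^{1-\alpha}\mathrm{Leb}(G(\beta))$. Therefore
\[
\lambda^\alpha\Phi_\lambda(\beta,x)=\lambda\int_0^\infty e^{-\lambda h}\,\#\{U\subset[0,x]:|U|>h\}\,dh+O(1).
\]
The claim follows from Karamata's Tauberian theorem and the monotone density theorem \cite[Section 1.7]{BGT}.

For (c) and (d), taking $\lambda=1/h$ in the definition of $A$-regularity gives
\begin{equation}\label{eq:count}
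\#\{U:|U|>h\}\le2Ah^{-\alpha},\qquad\text{and hence}\qquad\sum_{|U|\le h}|U|\le KAh^{1-\alpha}.
\end{equation}

(c) Part (a) with $\lambda=\eta^{-1/3}$ gives $\sup_x|\sD_\beta(x)-\sD_{\beta'}(x)|\le KA\eta^{\alpha/7}$. Match each block of $\beta$ longer than $3\eta$ to the block of $\beta'$ containing its midpoint. This matching is injective and preserves order, and matched lengths differ by at most $2\eta$. By \eqref{eq:count}, the total discrepancy of lengths and the unmatched mass of $\beta$ are at most $KA\eta^{1-\alpha}$. So is the unmatched mass of $\beta'$, since $|\|\beta\|-\|\beta'\||\le\eta$.

(d) Let $N_U$ be the number of sample points in $U$, and match each table to its block. The index of the table in $U$ is $\sum_{V\le U}\mathbf 1\{N_V>0\}$. This is a partial sum of independent Bernoulli variables, with mean $n^\alpha\Phi_n(\beta,\sup U)\le An^\alpha$. By Bernstein's inequality and regularity, all marks, including the total marks, agree to within $KA\varrho(n)$, with probability at least $1-2n^{-M}$.

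The two mass terms in $d_\alpha$ are at most $S/n$, where $S=\sum_U|N_U-n|U||$. By \eqref{eq:count},
\[
\bE S\le2\sum_U\min\big(n|U|,\sqrt{n|U|}\big)\le KA\Big(n^\alpha+\sqrt n\int_{1/n}^Ah^{-\alpha-1/2}dh\Big)\le KA^2\big(n^\alpha+\sqrt n\log n\big).
\]
This is at most $KA^2nr_n$. Rosenthal's inequality gives $\|S-\bE S\|_q\le K\sqrt{An}$. Since $nr_n\ge n^{1-\alpha/2}$ for $n\ge3$, Markov's inequality with large $q$ finishes the proof.
\end{proof}

\section{Proof of Lemma~\ref{lem:early}}\label{app:B}

Put $p=\lambda/n$ and $e^s=n/\lambda$. Then $\tau$ is obtained by thinning $\gamma^{(n)}$ to $\sigma$ with $T_p$, and then applying $Y_s$. Write $k=\#\sigma$ and $N=\|\sigma\|$. Both are sums of independent Bernoulli variables, so $\|k\|_q\le K(1+\Psi)\lambda^\alpha$ and $\|N\|_q\le K\lambda$.

\emph{Thinning.} Match the tables of $\sigma$ to their origins. By Doob's and Rosenthal's inequalities, the largest difference between the marks of $[\sigma]_\lambda$ and $\gamma^{(n)}_\lambda$ has $L^q$-norm at most $K\sqrt{1+\Psi}\,\lambda^{-\alpha/2}$.

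Let $B_j$ be the number of customers kept at table $j$, with mean $b_j=p\gamma^{(n)}_j$. The mass terms are at most $S/\lambda$, where $S=\sum_j|B_j-b_j|$. We have $\min(1,b_j)\le2\bP(B_j>0)$. So, by the Cauchy--Schwarz inequality,
\[
\bE S\le2\sum_j\sqrt{b_j\min(1,b_j)}\le K\sqrt{\lambda\cdot\Psi\lambda^\alpha}.
\]
Also $\|S-\bE S\|_q\le K\sqrt\lambda$ by Rosenthal's inequality. Hence $\|d_\alpha([\sigma]_\lambda,\gamma^{(n)}_\lambda)\|_q\le K(1+\Psi)\lambda^{-c_1}$.

\emph{Growth.} Condition on $\sigma$, and match its tables to the same tables in $\tau$. We use the martingales from the proof of Lemma~\ref{lem:growth}, whose centred moments are bounded by those of their gamma limits. After multiplication by $e^{-s}$, the size of table $i$ is within $K\sqrt{\sigma_i}$ of $\sigma_i$ in $L^q$, and the mass in each gap has $L^q$-norm at most $K$. So the mass terms of $d_\alpha([\tau]_n,[\sigma]_\lambda)$ have conditional $L^q$-norm at most $K\sqrt{(k+1)(N+1)}/\lambda$.

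Let $V_i$ be the number of tables created in gap $i$. It increases at rate $\alpha V_i+w_i$. So the variables $e^{-\alpha s}(V_i+w_i/\alpha)$ are independent, with means $w_i/\alpha$ and with $L^q$-norms at most $K$. The $i$th table of $\sigma$ has index
\[
V_0+1+\sum_{1\le j<i}(V_j+1)
\]
in $\tau$, and $\#\tau$ is the index of the last table plus $V_k$. Since $n^{-\alpha}=\lambda^{-\alpha}e^{-\alpha s}$, Doob's and Rosenthal's inequalities bound the conditional $L^q$-norm of the largest difference of marks by $K\sqrt{k+1}\,\lambda^{-\alpha}$. Both bounds also hold for $\sigma=\emptyset$, by waiting for the first arrival.

Averaging over $\sigma$ gives $\|d_\alpha([\tau]_n,[\sigma]_\lambda)\|_q\le K(1+\Psi)\lambda^{-c_1}$. The triangle inequality completes the proof. \qed

\end{document}
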